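\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\Mst}{\mathfrak{M}}
\newcommand{\Msp}{\mathcal{M}}
\newcommand{\ICS}{\mathcal{IC}}
\newcommand{\DTS}{\mathcal{DT}}
\newcommand{\git}{/\!\!/}
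\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gl}{GL}
\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Log}{Log}

\title[DT invariants and intersection cohomology]{Donaldson--Thomas invariants and intersection cohomology: a short proof by duality and connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Meinhardt's theorem that the Donaldson--Thomas sheaf of a symmetric abelian category of homological dimension one is the class of the intersection complex of the closure of the simple locus. The Verdier dual of the generating series depends only on the semisimple objects, and its plethystic logarithm is a sum over connected graphs. This formula and a dimension count show that the coefficients of the Donaldson--Thomas sheaf are rational functions without poles on the projective line, hence constants. Framed moduli spaces, Hall algebras and Efimov's theorem are not needed.
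\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Donaldson--Thomas invariants were introduced by Thomas \cite{Thomas} as virtual counts of stable sheaves. Joyce and Song \cite{JS} and Kontsevich and Soibelman \cite{KS} showed how to include strictly semistable objects: one takes a logarithm of the generating series of the moduli stacks. This definition does not say what the resulting invariants count. For quivers, Meinhardt and Reineke \cite{MeR} confirmed a conjecture of Manschot by identifying them with the intersection cohomology of the moduli spaces. Mozgovoy and Reineke \cite{MoR} treated vector bundles on curves, and Meinhardt \cite[Theorem 1.1]{Me} proved the following general statement, of which we give a new proof.

\begin{theorem}\label{main}
Let $\cA$ be a moduli theory of objects in a $\CC$-linear abelian category satisfying conditions {\rm (1)--(8)} of \cite{Me}. Let $\Msp$ be its coarse moduli space and $\Msp^s$ the locus of simple objects. Then
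\[ \DTS=\ICS_{\overline{\Msp^s}}(\QQ) \]
in the completed Grothendieck group of mixed Hodge modules on $\Msp$ with $\LL^{1/2}$ adjoined. In particular, for every dimension vector $d$,
\[ \DT_d=\begin{cases}\IC_c(\overline{\Msp^s_d},\QQ)=\IC(\overline{\Msp^s_d},\QQ)^\vee&\text{if }\Msp^s_d\neq\emptyset,\\ 0&\text{otherwise.}\end{cases} \]
\end{theorem}

Here $\overline{\Msp^s_d}$ is the union of the connected components of $\Msp_d$ that contain a simple object, so in the first case it is $\Msp_d$ if the latter is connected. The conditions are recalled in Section 2. Roughly, they say that the moduli stacks are smooth quotient stacks with good GIT quotients and that the Euler form is symmetric.

The idea of the proof is as follows. Put $v=\LL^{1/2}$ and expand $\DTS$ in the basis of simple Hodge modules, normalized to have weight zero. The coefficients are rational functions of $v$. A dimension count shows that they are regular at $v=\infty$, where $\DTS$ takes the value $\ICS_{\overline{\Msp^s}}(\QQ)$. To study the other points of the projective line we apply Verdier duality, which replaces $v$ by $v^{-1}$. The dual of the generating series is an ordinary direct image. Its stalks see only the automorphism groups of semisimple objects, so it can be written down explicitly (Proposition \ref{dual}). Regularity at $v=0$ is read off from this formula, and regularity on $\CC^*$ follows by expanding its logarithm over connected graphs. Hence the coefficients are constant. The argument also produces a formula.

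\begin{corollary}[Graph formula]\label{cor}
The class of $\ICS_{\overline{\Msp^s}}(\QQ)$ is the sum over connected graphs on the right hand side of \eqref{graphs}.
\end{corollary}

Let us compare this with the known proofs. The one in \cite{Me}, modelled on \cite{MeR}, constructs moduli spaces of framed objects and shows that they are projective and virtually small over $\Msp$. It applies the decomposition and hard Lefschetz theorems to them, and relates them to $\DTS$ in the motivic Hall algebra. A second Hall algebra identity reduces the absence of denominators to Efimov's theorem \cite{Efimov}. The proof in \cite{MoR} also goes through framed objects and virtually small maps. There are now stronger theorems, which give isomorphisms of complexes \cite{DM} and apply to general symmetric stacks \cite{BDIKP,Hennecart,HK}. They rest on cohomological Hall induction, combined in \cite{BDIKP} with vanishing cycles and Kinjo's decomposition theorem \cite{Kinjo}. We use none of these tools. Our inputs are classical invariant theory and the formal properties of mixed Hodge modules, and what we need about $\cA$ is derived here from the conditions. We do not reprove the stronger theorems, nor the auxiliary results of \cite{Me} on framed objects and on motivic integrality.

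Several ingredients have earlier sources. The dimension count of Section 6 is that of \cite{MeR}; see also \cite[\S7.1]{Me} and \cite[\S7.2]{BDIKP}. Leading terms with respect to weights are compared in \cite{MeR,Me,MoR}, and pinning down an intersection complex by duality and degree bounds goes back to Kazhdan and Lusztig \cite{KL}. Proposition \ref{dual} is a global version, with a different proof, of the pointwise duality with the $\Ext$-quiver in \cite[\S6.6]{Me}. The absence of poles on $\CC^*$ is a version of the admissibility theorem \cite[Theorem 9]{KS}. Our proof of it adds graph automorphisms to the Mayer expansion that Mozgovoy and Reineke \cite[\S4]{MoRab} used for abelian quiver invariants. Mellit \cite{Mellit} has also cancelled the denominators of a plethystic logarithm against the edges of connected graphs.

Sections 2 and 3 collect the facts we need about moduli spaces and mixed Hodge modules. In Section 4 we define $\DTS$ and deduce Theorem \ref{main} from two propositions. The one about the dual series is proved in Section 5, and the dimension count is done in Section 6.

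\section{Moduli spaces of objects}

\subsection{The assumptions}

We work over $\CC$, as the statement requires. Points are closed points, and varieties may be reducible. Fix a set $I$, and put $G_d=\prod_{i\in I}\Gl(d_i)$ for $d\in\NN^{\oplus I}$. These are the parts of the conditions in \cite[\S3]{Me} that we use.

\begin{enumerate}
\item[(1)] $S\mapsto\cA_S$ is a stack of exact categories on $\CC$-schemes. The category $\cA_\CC$ is abelian with finite dimensional $\Hom$ and $\Ext^1$.
\item[(2,3)] There is a linear, exact and faithful functor $\omega$ from $\cA$ to $I$-graded vector bundles of finite total rank. The pairs $(E,\varphi:\omega(E)\cong\mathcal O^d)$ are represented by a space $X_d$, and the stack of objects is $\Mst=\bigsqcup_d X_d/G_d$.
\item[(4)] $X_d$ is a scheme of finite type with a good quotient $q:X_d\to\Msp_d=X_d\git G_d$, and $\Msp_d$ is quasiprojective. A point $(E,\varphi)$ has a limit in $X_d$ under a one-parameter subgroup if and only if the associated filtration of $\CC^d$ comes from subobjects of $E$. The limit is then the associated graded object with its induced trivialization.
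\item[(6)] For a local Artin algebra $R$, the category $\cA_R$ is equivalent to the category of objects $E\in\cA_\CC$ with an $R$-action for which $\omega(E)$ is free over $R$. This is compatible with $\omega$ and with base change in $R$.
\item[(7)] $X_d$ is reduced, and $\chi(E,F)=\dim\Hom(E,F)-\dim\Ext^1(E,F)$ is locally constant on $\Mst\times\Mst$.
\item[(8)] $\chi(E,F)=\chi(F,E)$.
\end{enumerate}

Condition (5), on the universal Grassmannian, plays no role. We write $\Msp=\bigsqcup_d\Msp_d$ and $p:\Mst\to\Msp$.

\subsection{Local structure}

Let $q:X\to X\git G$ be a good quotient of a variety by a reductive group. We use three classical theorems, which are local on $X\git G$.

\begin{enumerate}
\item[(G1)] The closed orbit in $\overline{Gx}$ contains the limit of $x$ under some one-parameter subgroup (Hilbert--Mumford; see \cite[Theorem 1.4]{Kempf}).
\item[(G2)] Let $X$ be smooth and $Gx$ closed, with stabilizer $H$ and normal space $N$. Then $q$ and $G\times_HN\to N\git H$ become $G$-isomorphic over a common \'etale neighbourhood of $q(x)$ and $0$ (Luna's slice theorem \cite{Luna1}).
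\item[(G3)] For a reductive subgroup $Z\subset G$, the map $X^Z\git N_G(Z)\to X\git G$ is finite \cite{Luna2}.
\end{enumerate}

By (4) and (G1), the closed orbits in $X_d$ are those of the semisimple objects. So the points of $\Msp$ are the semisimple objects, and $q$ sends an object to the sum of its Jordan--H\"older factors. The stabilizer of $(E,\varphi)$ is $\Aut(E)$. Distinct connected components of $X_d$ have disjoint closed images, so $E\mapsto\chi(E,E)$ descends to a locally constant function on $\Msp$, which we denote by $\chi$.

\begin{lemma}\label{smooth}
For every $x=(E,\varphi)\in X_d$ there is an exact sequence of $\Aut(E)$-modules
\begin{equation}\label{tangent}
0\to\End(E)\to\Lie G_d\to T_xX_d\to\Ext^1(E,E)\to0 .
\end{equation}
The scheme $X_d$ is smooth, of dimension $\dim G_d-\chi(E,E)$ at $x$.
\end{lemma}

\begin{proof}
Let $N$ be the cokernel of $\Lie G_d\to T_xX_d$. Let $R=\CC\oplus V$ with $V$ finite dimensional and $V^2=0$. The deformations of $E$ over $R$ are classified by $V\otimes N$. By (6), such a deformation is an object $\tilde E$ with an $R$-action and an isomorphism $\tilde E/V\tilde E\cong E$, such that $\omega(\tilde E)$ is free. As $\omega$ is exact and faithful, freeness means that $0\to V\otimes E\to\tilde E\to E\to0$ is exact. Conversely, such an extension determines the $R$-action. We get $\Aut(E)$-equivariant bijections $V\otimes N\cong V\otimes\Ext^1(E,E)$. They are natural in $V$, hence linear. This proves \eqref{tangent}. By (7), $X_d$ is then reduced with tangent spaces of locally constant dimension, so it is smooth.
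\end{proof}

In particular $\Msp_d$ is normal, and its connected components are irreducible.

\subsection{Direct sums}

\begin{lemma}\label{finite}
The direct sum map $\oplus:\Msp_d\times\Msp_e\to\Msp_{d+e}$ is finite.
\end{lemma}

\begin{proof}
We may assume $d,e\ne0$. Let $Z\cong\Gm$ be the subgroup of $G_{d+e}$ scaling $\CC^d$ and fixing $\CC^e$. Its normalizer is $G_d\times G_e$. The direct sum map $X_d\times X_e\to X_{d+e}^Z$ is injective because $\omega$ is faithful. It is surjective by (4), because a fixed point is its own limit. Both sides are smooth, and taking $Z$-invariants in \eqref{tangent} shows that they have the same dimension at corresponding points. The map is therefore an isomorphism by Zariski's main theorem, and (G3) applies.
\end{proof}

For $n\geq1$, the objects of length at least $n$ form the image of $(\Msp\setminus\Msp_0)^n$, which is closed. Hence the locus $\Msp^{[n]}$ of objects of length $n$ is locally closed, $\Msp^s=\Msp^{[1]}$ is open, and $\oplus:(\Msp^s)^n\to\Msp^{[n]}$ is finite and surjective. The automorphisms of a simple object are scalars and act trivially on $\Ext^1(E,E)$. By (G2), $q$ is therefore a principal $G_d/\Gm$-bundle over $\Msp^s_d$, and $\Msp^s$ is smooth of dimension $\dim\Ext^1(E,E)$ at $E$.

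Let $(S_a)_{a\in J}$ be the connected components of $\Msp^s$, and let $\chi(a,b)$ be the value of $\chi(-,-)$ on $S_a\times S_b$. Schur's lemma gives
\begin{equation}\label{schur}
\chi(a,a)=1-\dim S_a,\qquad \chi(a,b)\le0\quad\text{for }a\ne b.
\end{equation}
For $m\in\NN^{\oplus J}$ put $|m|=\sum_am_a$, and let $S_m$ be the image of $\prod_aS_a^{m_a}$ under $\oplus$. It is closed in $\Msp^{[|m|]}$ and has dimension $\sum_am_a\dim S_a$. The $S_m$ partition $\Msp$, and each $\Msp_d$ contains finitely many of them. On $S_m$ the function $\chi$ takes the value $\chi(m,m)=\sum_{a,b}m_am_b\chi(a,b)$.

\section{Background on mixed Hodge modules}

\subsection{Weights}

We use the following facts from Saito's theory \cite{Saito}. We write $\cH^i$ for the cohomology objects of a complex in $D^b(\MHM(Y))$. They lift perverse cohomology, and isomorphisms can be tested on the underlying sheaves.

\begin{enumerate}
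\item[(H1)] $\MHM(Y)$ has finite length. A simple object $P$ is pure of some weight $w$, and its Verdier dual is $\DD P\cong P(w)$.
\item[(H2)] A complex is said to have weight $\le w$ if each $\cH^i$ has weights $\le w+i$. This property is preserved by $f_!$ and $f^*$. Finite direct images and $\boxtimes$ are exact and preserve purity; the former preserve weights and the latter adds them.
\item[(H3)] The intersection module of an irreducible variety of dimension $n$ is simple of weight $n$. Its restriction to a proper closed subvariety has $\cH^i=0$ for $i\ge0$.
\end{enumerate}

\subsection{The $\lambda$-ring}

Let $\LL=\QQ(-1)[-2]$, let $v=\LL^{1/2}$ be a formal square root of its class, and put
\[ K_d=\mathrm K_0(\MHM(\Msp_d))\otimes_{\ZZ[\LL^{\pm1}]}\QQ(v),\qquad K=\prod_dK_d . \]
By (H1), $\mathrm K_0(\MHM(\Msp_d))$ is free over $\ZZ[\LL^{\pm1}]$. So the completed Grothendieck groups of \cite[\S4.3]{Me}, with or without the $\LL^n-1$ inverted, embed into $K$, and it suffices to work there.

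The convolution $\oplus_*(-\boxtimes-)$ is symmetric monoidal \cite{MSS}, and exact by Lemma \ref{finite}. Its Schur functors make $K$ a $\lambda$-ring (see \cite{Heinloth}). As in \cite{Me}, $-v$ is declared to be a line element, so that the Adams operations satisfy $\psi_k(v)=(-1)^{k-1}v^k$. For $f\in K$ with $f_0=0$ we have $\Sym(f)=\sum_n\Sym^n(f)$, with inverse $\Log$, where
\begin{equation}\label{sym}
\Sym^n(f)=\frac1{n!}\sum_{\sigma\in\Sg_n}\prod_{c}\psi_{|c|}(f),\qquad
\Log(1+f)=\sum_{k\ge1}\frac{\mu(k)}k\,\psi_k\log(1+f).
\end{equation}
Here $c$ runs through the cycles of $\sigma$.

For a simple module $P$ of weight $w$ put $e_P=(-v)^{-w}[P]$. This is unchanged by Tate twists, and the distinct $e_P$ form a $\QQ(v)$-basis of $K_d$. Let $K^0_d$ be their $\QQ$-span. By (H2), $K^0=\prod_dK_d^0$ is closed under products. It is also closed under $\psi_k$, since $\psi_k[P]$ is a combination of summands of $P^{\otimes k}$. In the normalization of \cite[\S4.2]{Me}, the class
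\[ \ICS:=\ICS_{\overline{\Msp^s}}(\QQ)\in K^0 \]
is the sum of the $e_P$ over the intersection modules $P$ of the varieties $\overline{S_a}$.

The \emph{coefficients} of $f\in K$ are its coordinates in the basis $(e_P)$. Since $K^0$ is a $\lambda$-subring, we have the following rules.

\begin{enumerate}
\item[(a)] Substituting $v^{-1}$ for $v$ in all coefficients is a $\lambda$-ring automorphism $f\mapsto\overline f$. By (H1), $\overline{[\cF]}=[\DD\cF]$ for every bounded complex $\cF$.
\item[(b)] The elements whose coefficients lie in $\QQ[v^{\pm1}]$ form a $\lambda$-subring. It contains the classes of all bounded complexes.
\item[(c)] Write $f=O(v^n)$ if every coefficient of $f$ is $O(v^n)$ as $v\to\infty$. Orders add under products, and $\psi_k$ and $\Sym^k$ send $O(v^n)$ to $O(v^{kn})$. In particular, if $f_0=0$ and $f=O(v^{-1})$, then $\Log(1+f)=f+O(v^{-2})$.
\end{enumerate}

\begin{lemma}\label{weights}
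\begin{enumerate}
\item[(i)] If a morphism $g:Y\to\Msp_d$ has fibres of dimension $\le r$ and image of dimension $\le t$, then $[g_!\QQ]=O(v^{2r+t})$.
\item[(ii)] Let $s_a=[j_{a!}\QQ]$ for the inclusion $j_a:S_a\to\Msp$. Then $\sum_av^{-\dim S_a}s_a=\ICS+O(v^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The ordinary cohomology sheaves of $g_!\QQ$ vanish above degree $2r$ and have supports of dimension $\le t$. So $\cH^i(g_!\QQ)=0$ for $i>2r+t$, while $\cH^i(g_!\QQ)$ has weights $\le i$ by (H2).

(ii) Let $P$ be the intersection module of $\overline{S_a}$ and $n=\dim S_a$. The cone of $j_{a!}\QQ[n]\to P$ is the restriction of $P$ to $\overline{S_a}\setminus S_a$. It has weight $\le n$ and lies in negative degrees, so its class is $O(v^{n-1})$. Now multiply by $(-v)^{-n}$.
\end{proof}

\section{DT invariants and the intersection complex}

\subsection{The Donaldson--Thomas sheaf}

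For $f\in K$, let $v^\chi f$ be obtained by multiplying $f$, on each connected component of $\Msp$, by the corresponding power of $v$. The following is the definition in \cite[\S5.1]{Me}, where $A$ is written $p_!\ICS_\Mst(\QQ)$.

\begin{definition}
Put
\[ A=\sum_d v^\chi\,\frac{[q_!\QQ_{X_d}]}{[H_c^*(G_d)]},\qquad \DTS=(v-v^{-1})\Log A . \]
The Donaldson--Thomas invariant $\DT_d$ is the compactly supported cohomology of the component $\DTS_d\in K_d$.
\end{definition}

\subsection{Proof of the main result}

The next two propositions are proved in Sections 5 and 6 respectively.

\begin{proposition}\label{regular}
We have $\overline A=1+O(v^{-1})$, and the coefficients of $\overline{\DTS}$ lie in $\QQ[v^{\pm1}]$.
\end{proposition}

\begin{proposition}\label{leading}
We have $A=1+v^{-1}\ICS+O(v^{-2})$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By rules (a) and (c), the propositions give
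\[ \DTS=\ICS+O(v^{-1}),\qquad \overline{\DTS}=(v^{-1}-v)\Log\overline A=O(1). \]
Thus every coefficient of $\DTS$ is a Laurent polynomial that is bounded both as $v\to\infty$ and as $v\to0$. It is therefore constant, and the first equation gives $\DTS=\ICS$. Taking compactly supported cohomology and applying Poincar\'e duality yields the formula for $\DT_d$.
\end{proof}

\section{The dual series and integrality}

\subsection{A formula for the dual series}

Let $j:\Msp^s\to\Msp$ be the inclusion, and put $s=[j_!\QQ]=\sum_as_a$.

\begin{proposition}\label{dual}
We have
\begin{equation}\label{dualeq}
\overline A=v^\chi\Sym\Bigl(\frac s{1-\LL}\Bigr)=\sum_{m\in\NN^{\oplus J}}v^{\chi(m,m)}\prod_a\Sym^{m_a}\Bigl(\frac{s_a}{1-\LL}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
The second equality holds because the $m$-th summand is supported on $S_m$. For the first, fix $d\ne0$ and write $X=X_d$, $G=G_d$. Both are smooth, and $\dim X-\dim G=-\chi$. So duality gives
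\begin{equation}\label{verdier}
\overline{A_d}=v^{-\chi}\,\frac{\LL^{-\dim X}[q_*\QQ]}{\LL^{-\dim G}[H^*(G)]}=v^\chi\,\frac{[q_*\QQ]}{[H^*(G)]}.
\end{equation}
We compute this quotient from the equivariant direct image $\cF=p_*\QQ_{X/G}$. As usual, it is defined in any bounded range of degrees by replacing $X/G$ with the variety $X\times_GU$, where $U$ consists of the injective graded maps $\CC^d\to\CC^{rd}$ and $r\gg0$. Stacks representable over $X/G$ are replaced with their pull-backs. We use only cohomology objects and maps between them, and these are independent of $r\gg0$.

\emph{Step 1: the stalks of $\cF$.} Let $E\in\Msp_d$, $H=\Aut(E)$ and $N=\Ext^1(E,E)$. Choose homogeneous generators $f_i$ of $\CC[N]^H$ of positive degree. The sets $\{\max_i|f_i|<\varepsilon\}$ form a basis of analytic neighbourhoods of $0\in N\git H$. Their preimages in $N$ are star-shaped, so they contract $H$-equivariantly to $0$. By (G2), restriction to the closed orbit is therefore an isomorphism $H^*(\cF_E)\cong H^*(BH)$.

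\emph{Step 2: the restriction of $\cF$ to $\Msp^{[n]}$.} We work throughout in total dimension vector $d$. The map $p_n:(\Mst^s)^n\to(\Msp^s)^n$, where $\Mst^s=p^{-1}(\Msp^s)$, is \'etale locally trivial with fibre $BT$ for $T=\Gm^n$. Let $u_i$ be the first Chern class of the line bundle $\det\omega$ on the $i$-th factor. Scalars act on this bundle with nonzero weight, so the $u_i$ freely generate $H^*(BT)$. The Leray--Hirsch theorem gives an $\Sg_n$-equivariant isomorphism
\begin{equation}\label{LH}
p_{n*}\QQ\cong\QQ_{(\Msp^s)^n}\otimes\QQ[u_1,\dots,u_n],
\end{equation}
in which each $u_i$ spans a copy of $\LL$. Pull-back along the representable and $\Sg_n$-invariant direct sum map $(\Mst^s)^n\to\Mst$ defines a morphism
\[ \cF|_{\Msp^{[n]}}\longrightarrow(\oplus_*\,p_{n*}\QQ)^{\Sg_n}. \]
Consider its stalk at $E=\bigoplus_kE_k^{n_k}$, where the $E_k$ are distinct simple objects. Then $H=\prod_k\Gl(n_k)$ has maximal torus $T$ and Weyl group $W=\prod_k\Sg_{n_k}$. The points of $(\Msp^s)^n$ over $E$ form one $\Sg_n$-orbit with stabilizer $W$. By Step 1, the map on stalks is the restriction $H^*(BH)\to H^*(BT)^W$, which is an isomorphism. Together with \eqref{LH}, this shows that the extension by zero of $\cF|_{\Msp^{[n]}}$ is the part of $\Sym^n(j_!\QQ\otimes\QQ[u])$ lying on $\Msp_d$.

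\emph{Step 3: classes.} The total cohomology of this symmetric power has weights bounded below and finite length in each weight. By the long exact sequences of the finite stratification by length, the same holds for $\cF$. So $\cF$ has a class in $K^0_d(\!(v)\!)$, and this class is the expansion at $v=0$ of $\Sym(s/(1-\LL))_d$. Since $G$ is connected, the Leray spectral sequence of $X\to X/G$ reads
\[ \cH^i(\cF)\otimes H^k(G)\Longrightarrow\cH^{i+k}(q_*\QQ). \]
Taking Euler characteristics in each weight gives $[q_*\QQ]=[H^*(G)]\,[\cF]$. Now insert this into \eqref{verdier}.
\end{proof}

\begin{corollary}\label{bound}
We have $\overline A=1+O(v^{-1})$.
\end{corollary}

\begin{proof}
We show that the $m$-th summand of \eqref{dualeq} is $O(v^{-|m|})$. By \eqref{schur} we have $\chi(m,m)\le\sum_a\chi(a,a)m_a^2$. So it suffices to show, for $\kappa=\chi(a,a)\le1$, that
\[ v^{\kappa n^2}\Sym^n\bigl(s_a/(1-\LL)\bigr)=O(v^{-n}). \]
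By Lemma \ref{weights}(i), $s_a/(1-\LL)=O(v^{-1-\kappa})$. The left hand side is thus $O(v^{\kappa n(n-1)-n})$, which settles the case $\kappa\le0$. If $\kappa=1$, then $S_a$ is a point and $s_a\in K^0$ is a line element. The left hand side is then $v^{n^2}s_a^n/\prod_{k=1}^n(1-\LL^k)=O(v^{-n})$.
\end{proof}

\subsection{Expansion over connected graphs}

By a \emph{graph} we mean a finite graph without loops or multiple edges whose vertices $i$ carry colours $a_i\in J$. Isomorphisms preserve colours, and connected graphs are nonempty. Let $\sigma$ be a colour preserving permutation of the vertices. For a cycle $c$ of $\sigma$ of colour $a$, put
\[ \chi_c=\chi(a,a),\qquad s_c=s_a . \]
For the $\sigma$-orbit $o$ of an unordered pair $\{i,k\}$ of distinct vertices, put
\[ \chi_o=\chi(a_i,a_k),\qquad z_o=\begin{cases}-\LL^{|o|}&\text{if $\sigma^{|o|}$ exchanges $i$ and $k$,}\\ \phantom{-}\LL^{|o|}&\text{otherwise.}\end{cases} \]
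The number $\chi_o$ is well defined by the symmetry condition (8).

\begin{theorem}\label{graphthm}
We have
\begin{equation}\label{graphs}
\overline{\DTS}=\sum_{\Gamma}\frac{v^{-1}}{|\Aut\Gamma|}\sum_{\sigma\in\Aut\Gamma}\det\bigl(1-\LL\sigma\mid H_1(\Gamma,\QQ)\bigr)\prod_c\psi_{|c|}(v^{\chi_c}s_c)\prod_{o\subset\Gamma}\frac{z_o^{\chi_o}-1}{1-z_o},
\end{equation}
where $\Gamma$ runs through the isomorphism classes of connected graphs, and $c$ and $o$ run through the orbits of $\sigma$ on the vertices and on the edges of $\Gamma$.
\end{theorem}

\begin{proof}
For any graph $\Gamma$ and $\sigma\in\Aut\Gamma$ put
\[ \Phi(\Gamma,\sigma)=\prod_c\frac{\psi_{|c|}(v^{\chi_c}s_c)}{1-\LL^{|c|}}\prod_{o\subset\Gamma}(z_o^{\chi_o}-1), \]
and let $\Phi(\Gamma)$ be the average over $\sigma$. Only finitely many graphs contribute to each $K_d$.

\emph{Step 1: $\overline A$ is the sum of $\Phi(\Gamma)$ over all isomorphism classes of graphs.} Let $V$ be a set with $m_a$ elements of colour $a$. By \eqref{sym}, the $m$-th summand of \eqref{dualeq} is the average over $\sigma\in\prod_a\Sg_{m_a}$ of
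\begin{equation}\label{term}
v^{\chi(m,m)}\prod_c\frac{\psi_{|c|}(s_c)}{1-\LL^{|c|}} .
\end{equation}
With $o$ running through the orbits of $\sigma$ on all two-element subsets of $V$, we have
\[ v^{\chi(m,m)}=\prod_c\psi_{|c|}(v^{\chi_c})\prod_oz_o^{\chi_o}. \]
Indeed, the exponent of $v$ on the right is $\sum_c|c|\chi_c+2\sum_o|o|\chi_o=\chi(m,m)$. As for signs, each cycle $c$ of even length contributes $(-1)^{\chi_c}$ to the first product. Its pairs of opposite vertices form one orbit $o$, which contributes the same sign to the second product, and no other orbit has a minus sign in $z_o$.

Now write $z_o^{\chi_o}=1+(z_o^{\chi_o}-1)$ and expand the product. A set of orbits is the same as a $\sigma$-invariant graph on $V$, so \eqref{term} becomes the sum of $\Phi(\Gamma,\sigma)$ over these graphs. Each isomorphism class is realized by $\prod_am_a!/|\Aut\Gamma|$ graphs on $V$, and the claim follows by averaging over $\sigma$.

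\emph{Step 2: $\Log\overline A$ is the same sum over connected graphs.} This is P\'olya's argument. Let $\Gamma$ be connected, and let $\sigma$ be an automorphism of $\Gamma^{\sqcup k}$ that permutes the $k$ copies cyclically. Its orbits on vertices and edges correspond to those of $\sigma^k$ on one copy. Their lengths are multiplied by $k$, and the signs in the $z_o$ are the same. Hence
\[ \Phi(\Gamma^{\sqcup k},\sigma)=\psi_k\Phi(\Gamma,\sigma^k|_\Gamma). \]
As $\sigma$ runs through the automorphisms inducing a given $k$-cycle on the copies, $\sigma^k|_\Gamma$ is equidistributed in $\Aut\Gamma$. Averaging over $\Aut(\Gamma^{\sqcup n})=(\Aut\Gamma)^n\rtimes\Sg_n$ and using \eqref{sym}, we get $\Phi(\Gamma^{\sqcup n})=\Sym^n\Phi(\Gamma)$. Moreover, $\Phi$ is multiplicative on disjoint unions of graphs that have no isomorphic components in common. So Step 1 gives
\[ \overline A=\prod_{\Gamma\text{ connected}}\Sym\Phi(\Gamma)=\Sym\Bigl(\sum_{\Gamma\text{ connected}}\Phi(\Gamma)\Bigr). \]

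\emph{Step 3: the denominators cancel.} For connected $\Gamma$, the rational cellular chains form an exact sequence of $\Aut\Gamma$-modules
\[ 0\to H_1(\Gamma,\QQ)\to C_1\to C_0\to\QQ\to0 . \]
Reversing an edge changes its sign in $C_1$. So the determinant of $1-\LL\sigma$ is $\prod_{o\subset\Gamma}(1-z_o)$ on $C_1$, and it is $\prod_c(1-\LL^{|c|})$ on $C_0$. Therefore
\[ \frac{1-\LL}{\prod_c(1-\LL^{|c|})}=\frac{\det(1-\LL\sigma\mid H_1(\Gamma,\QQ))}{\prod_{o\subset\Gamma}(1-z_o)} . \]
Since $\overline{\DTS}=v^{-1}(1-\LL)\Log\overline A$, this proves \eqref{graphs}.
\end{proof}

For every integer $k$, the quotient $(z^k-1)/(1-z)$ is a Laurent polynomial in $z$. By rule (b), every term of \eqref{graphs} thus has coefficients in $\QQ[v^{\pm1}]$. Together with Corollary \ref{bound}, this proves Proposition \ref{regular}. Corollary \ref{cor} follows from Theorems \ref{main} and \ref{graphthm}, because $\overline{\ICS}=\ICS$.

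\begin{example}
Let $E\in S_a$ and $F\in S_b$ with $a\ne b$, and put $e=\dim\Ext^1(E,F)=-\chi(a,b)$. The only graph contributing to the stalk of \eqref{graphs} at $E\oplus F$ is a single edge, which gives
\[ v^{\chi(a,a)+\chi(b,b)-2e-1}\,(1+\LL+\dots+\LL^{e-1}). \]
For $e\ge1$ this can be checked directly. The transversal singularity is the cone of $e\times e$ matrices of rank at most one, which has a small resolution with central fibre $\mathbb P^{e-1}$.
\end{example}

\section{Proof of Proposition \ref{leading}}

\subsection{The fibres of the quotient map}

\begin{lemma}\label{fibre}
For $E\in S_m\subset\Msp_d$ we have
\[ 2\dim q^{-1}(E)+\dim S_m\le2\dim G_d-\chi(m,m)-|m| . \]
\end{lemma}

\begin{proof}
Write $E=E_1\oplus\dots\oplus E_n$ with simple $E_i$ and $n=|m|$. The torus $T=\Gm^n$ is maximal in $H=\Aut(E)$. It acts on the summands of $N=\bigoplus_{i,k}\Ext^1(E_i,E_k)$ with weights $t_k/t_i$, so
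\[ \dim N^T=\sum_i\dim\Ext^1(E_i,E_i)=\dim S_m . \]
By (8) and Schur's lemma, opposite weights have equal multiplicity.

By (G2), $q^{-1}(E)\cong G_d\times_H\cN$, where $\cN$ is the fibre of $N\to N\git H$ over $0$. By (G1), $\cN$ is the union of the finitely many sets $H\cdot N^{\lambda>0}$, where $\lambda$ is a one-parameter subgroup of $T$ and $N^{\lambda>0}$ is the sum of its positive weight spaces. Each $N^{\lambda>0}$ has dimension at most $\frac12(\dim N-\dim N^T)$. It is stable under a Borel subgroup of $H$, whose codimension is $\frac12(\dim H-n)$. Hence
\[ 2\dim q^{-1}(E)\le2(\dim G_d-\dim H)+(\dim H-n)+(\dim N-\dim S_m). \]
It remains to note that $\dim H-\dim N=\chi(m,m)$.
\end{proof}

\subsection{The leading term}

Cutting $X_d$ into the preimages of the $S_m$ decomposes $A$ as a sum $\sum_mA_m$, and $m=0$ contributes $1$. The class $[H^*_c(G_d)]$ is a polynomial in $v$ of degree $2\dim G_d$. So Lemmas \ref{weights}(i) and \ref{fibre} give $A_m=O(v^{-|m|})$, and the terms with $|m|\geq2$ are $O(v^{-2})$.

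The remaining strata are the $S_a$. Over $S_a$, the map $q$ is a principal bundle for the connected group $G_d/\Gm$, so its direct images $R^iq_!\QQ$ are the constant variations $H^i_c(G_d/\Gm)$. Since $[H^*_c(G_d)]=(\LL-1)[H_c^*(G_d/\Gm)]$, the contribution of $S_a$ is
\[ \frac{v^{\chi(a,a)}s_a}{\LL-1}=\frac{v^{-\dim S_a}s_a}{v-v^{-1}} . \]
By Lemma \ref{weights}(ii), these contributions add up to $v^{-1}\ICS+O(v^{-2})$. This proves Proposition \ref{leading} and completes the proof of Theorem \ref{main}. \qed

\end{document}
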